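# A short proof of the robustness theorem for multidimensional bounded-confidence dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stamoulas and Rathinam gave a sufficient condition for a cluster equilibrium of continuous-time bounded-confidence dynamics in $\mathbb R^d$ to survive the arrival of an agent of small weight. We prove their theorem from one differential inequality: the newcomer approaches its heaviest initial neighbour exponentially fast. The inequality holds along every Filippov solution, so no analysis of switching or uniqueness is needed. The proof removes three of the theorem's four hypotheses and gives the optimal linear rate. We also give short proofs of their necessary condition and their Lyapunov stability theorem.

## 1. Setting and results

Agents $p=1,\dots,n$ have weights $\mu_p>0$ and opinions $x_p\in\mathbb R^d$, which evolve by

$$
\dot x_p=\sum_{q:\ |x_q-x_p|<1}\mu_q\,(x_q-x_p).
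$$

Solutions are understood in the sense of Filippov. They exist for all $t\ge0$, since the field has linear growth, but they need not be unique.

Fix an equilibrium $x^*$ with clusters $K_1,\dots,K_k$. The agents of $K_i$ share the opinion $c_i$ and have total weight $w_i$, and $D_{ij}=|c_i-c_j|>1$ for $i\ne j$. Let $B_i$ be the open unit ball around $c_i$. For a nonempty set $S$ of clusters, put

$$
m_S=\frac{\sum_{i\in S}w_ic_i}{\sum_{i\in S}w_i},\qquad m_{ij}=m_{\{i,j\}}.
$$

Now add a *newcomer*, agent $0$, with weight $\mu_0=\delta>0$ and initial opinion $z$. Put

$$
R(t)=\max_{1\le p\le n}|x_p(t)-x_p^*|.
$$

Let $\Delta(z,\delta)$ be the supremum of $R(t)$ over all $t\ge0$ and all solutions starting at $(z,x^*)$. Following [5], we say that $x^*$

- is *robust almost surely and uniformly* if $\sup_{z\notin Z}\Delta(z,\delta)\to0$ as $\delta\to0$, for some Lebesgue null set $Z$;
- satisfies the *shared centre of mass condition* (SCMC) if, for some $S$ with $|S|\ge2$, we have $m_S\in B_i$ for all $i\in S$ and $m_S\notin\overline{B_i}$ for all $i\notin S$;
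- is *generic* if no two spheres $\partial B_i$ are tangent and no $m_S$ lies on any of them.

### Previous results

Robustness against an agent of small weight was introduced by Blondel, Hendrickx and Tsitsiklis [1, 2]. For $d=1$, with a slightly different definition, they showed in [2] that it is equivalent to

$$
D_{ij}>1+\frac{\min(w_i,w_j)}{\max(w_i,w_j)}\qquad\text{for all }i\neq j. \tag{BHT}
$$

Ceragioli and Frasca [3] proved a related one-dimensional result for Krasovskii solutions. As reported in [5], Hendrickx [4] described a higher-dimensional criterion without a rigorous proof.

The best rigorous results I know in general dimension are those of Stamoulas and Rathinam [5]. They proved that a generic equilibrium satisfying SCMC is not robust [5, Theorem 3.6]. Their main theorem goes in the other direction.

**Theorem A** [5, Theorem 3.8]. *Suppose that $x^*$ is generic, that SCMC fails, that no three of the closed balls $\overline{B_i}$ meet, and that*

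$$
\max\{|m_{ij}-c_i|,\ |m_{ij}-c_j|\}>\sqrt2\qquad\text{for all }i\ne j. \tag{H}
$$

*Then $x^*$ is robust almost surely and uniformly.*

The only earlier proof I know is the original one. It uses a uniform perturbation lemma, proved by the Arzelà–Ascoli theorem on a compactified time axis, and a lemma on radii of intersecting spheres. It then splits into cases according to the newcomer's neighbours. In the main case it bounds the first switching time, identifies the switching surface, checks transversality on both sides to obtain unique continuation, and restarts from the perturbed state.

### What is new

Call a set $S$ of at least two clusters *overlapping* if $\bigcap_{i\in S}B_i\neq\emptyset$.

**Theorem 1.** *Suppose that*

$$
D_{ij}>\sqrt2\qquad\text{for all }i\ne j, \tag{S}
$$

*and that, for every overlapping set $S$ and every heaviest member $h$ of $S$,*

$$
\sum_{j\in S\setminus\{h\}}w_j<w_h\Big(\max_{j\in S\setminus\{h\}}D_{hj}-1\Big). \tag{D}
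$$

*Then there are $C,\delta_0>0$ such that*

$$
\Delta(z,\delta)\le C\delta\qquad\text{for all }0<\delta<\delta_0\text{ and all }z\notin\textstyle\bigcup_i\partial B_i.
$$

*Moreover, (H) implies (S) and (D).*

The spheres form a null set, so Theorem A follows, and **of its four hypotheses only (H) is needed**. The order $\delta$ is optimal: for $z$ near $c_i$, the cluster $K_i$ moves by $\delta|z-c_i|/(w_i+\delta)$.

The proof uses the triangle inequality, the cosine rule and the maximum principle for averaging. It does not compare with the system at $\delta=0$, and it does not locate or count switches. Unlike [5], we do not merge each cluster into a single agent, so solutions in which a cluster splits are covered too.

Two ideas come from [5]: separation by $\sqrt2$ prevents new contacts, and the distance to the heavier cluster decreases until the first switch. The new observation is that this distance decays exponentially *however the other interactions switch*, and that it bounds the newcomer's pull on every agent.

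## 2. Preliminaries

We use only one property of a Filippov solution. It is locally absolutely continuous and, for almost every $t$,

$$
\dot x_p=\sum_{q=0}^n a_{pq}(t)\,\mu_q\,(x_q-x_p),
$$

where $a_{pq}=a_{qp}\in[0,1]$ equals $1$ if $|x_p-x_q|<1$ and $0$ if $|x_p-x_q|>1$. Indeed, near any state the vector field switches among finitely many linear fields, which differ only in the pairs at distance exactly $1$ in that state. A Filippov velocity is a convex combination of their values.

Write $u_p=x_p-x_0$ and $a_p=a_{0p}$ for $p\ge1$. Suppose that $0<\eta<1/2$ and that $D_{ij}-2\eta>1$ for all $i\ne j$. While $R\le\eta$, two original agents interact exactly when they belong to the same cluster. Hence

$$
\dot x_0=\sum_{p\ge1} a_p\mu_pu_p,\qquad
\dot x_p=\sum_{q\in K_i}\mu_q(x_q-x_p)-\delta a_pu_p\quad(p\in K_i). \tag{1}
$$

We also need the standard maximum principle.

**Lemma.** *Let $e_1,\dots,e_n$ be locally absolutely continuous curves in $\mathbb R^d$ that satisfy*

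$$
\dot e_p=\sum_q b_{pq}(t)(e_q-e_p)+g_p(t)
$$

*almost everywhere, with $b_{pq}\ge0$. Then $R=\max_p|e_p|$ satisfies $\dot R\le\max_p|g_p|$ almost everywhere.*

*Proof.* The function $R$ is locally absolutely continuous. Fix an interior time $t$ at which all derivatives exist and the equations hold. Choose $p$ and a unit vector $v$ with $v\cdot e_p(t)=R(t)$. The function $R-v\cdot e_p$ is nonnegative and vanishes at $t$, so $\dot R=v\cdot\dot e_p$ there. This is at most $|g_p|$, because $v\cdot(e_q-e_p)\le0$ for all $q$. ∎

## 3. Proof of Theorem 1

### (H) implies (S) and (D)

Let $w_i\ge w_j$ and $\rho=w_j/w_i$. The maximum in (H) equals $D_{ij}/(1+\rho)$. Thus (H) says that $D_{ij}>\sqrt2(1+\rho)$, which gives (S).

If $B_i$ and $B_j$ meet, then $D_{ij}<2$, and therefore

$$
\rho<\sqrt2-1<\tfrac12,\qquad D_{ij}-1>(\sqrt2-1)+\sqrt2\,\rho>2\rho .
$$

List the weights of an overlapping set in decreasing order. Each is less than half of the previous one. If $h$ and $j$ are the first two clusters on the list, the weights other than $w_h$ therefore sum to less than $2w_j<w_h(D_{hj}-1)$. This gives (D).

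### (S) and (D) imply the bound

Conditions (S) and (D) are finitely many strict inequalities. So we can choose $\eta\in(0,1/2)$ and $\gamma\in(0,\min_i w_i)$ such that

$$
D_{ij}-2\eta>\sqrt2,\qquad
\sum_{j\in S\setminus\{h\}}w_j\le(w_h-\gamma)\Big(\max_{j\in S\setminus\{h\}}D_{hj}-2\eta-1\Big) \tag{2}
$$

for all $i\ne j$ and all $S,h$ as in (D). We prove the theorem with $C=3/\gamma$ and $\delta_0=\gamma\eta/3$.

Fix $\delta<\delta_0$, a point $z$ on none of the spheres, and any solution. Let $N=\{i:z\in B_i\}$. If $N$ is empty, the field vanishes at the initial state and is linear near it, so nothing moves. Otherwise let $h$ be a heaviest member of $N$. Call an original agent *far* if its cluster is not in $N$.

The following strict inequalities hold at time $0$:

- **(i)** $|u_p|<1$ for all $p\in K_h$;
- **(ii)** $R<\eta$;
- **(iii)** $|u_q|>1$ for all far agents $q$.

Let $T\in(0,\infty]$ be the first time at which one of them fails. On $[0,T)$ the equations (1) hold. The far clusters are isolated, so they remain at rest. The difference $v$ between two opinions in $K_h$ satisfies $\dot v=-(w_h+\delta)v$, so it remains zero. Write $u$ for the common value of $u_p$, $p\in K_h$.

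**Step 1: the newcomer approaches $K_h$ exponentially fast.** By (1), for almost every $t<T$,

$$
\dot u=-(w_h+\delta)u-F,\qquad F=\sum_{p\notin K_h}a_p\mu_pu_p .
$$

Let $J=J(t)$ be the set of clusters $j\ne h$ that contain an agent $p$ with $a_p>0$. Such an agent has $|u_p|\le1$, so the triangle inequality gives

$$
|u|\ge|u-u_p|-1\ge D_{hj}-2\eta-1\qquad(j\in J). \tag{3}
$$

By (iii), $J\subset N$. If $J$ is nonempty, then $J\cup\{h\}$ is overlapping and $h$ is a heaviest member of it. Hence (2) and (3) give

$$
|F|\le\sum_{j\in J}w_j\le(w_h-\gamma)|u|.
$$

This bound is trivial if $J$ is empty. Thus $u\cdot\dot u\le-\gamma|u|^2$ almost everywhere, and

$$
|u(t)|\le|u(0)|\,e^{-\gamma t}\qquad(t<T). \tag{4}
$$

**Step 2: the original agents hardly move.** Every $p\ge1$ satisfies $a_p|u_p|\le3|u|$. This is clear if $p\in K_h$ or $a_p=0$. Otherwise $|u_p|\le1$, while (3) and (2) give $|u|>\sqrt2-1>1/3$.

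Put $e_p=x_p-x_p^*$. Within a cluster, $x_q-x_p=e_q-e_p$, so the Lemma applies to (1) with $g_p=-\delta a_pu_p$. By (4), it gives $\dot R\le3\delta e^{-\gamma t}$. Since $R(0)=0$,

$$
R(t)\le3\delta/\gamma<\eta\qquad(t<T). \tag{5}
$$

**Step 3: $T=\infty$.** Suppose that $T<\infty$. By (4), (5) and continuity, (i) and (ii) still hold at time $T$. So $|u_q(T)|=1$ for some far agent $q$.

Take $t<T$ close to $T$. Any agent $p$ with $a_p>0$ has $|u_p|\le1$, so it is not far. Thus $p$ and $q$ lie in different clusters, say $K_i$ and $K_j$. Since $|u_q|$ is close to $1$, the cosine rule and (2) give

$$
2\,u_p\cdot u_q=|u_p|^2+|u_q|^2-|x_p-x_q|^2\le1+|u_q|^2-(D_{ij}-2\eta)^2<0.
$$

Agent $q$ is at rest, so

$$
\frac{d}{dt}|u_q|^2=-2\sum_p a_p\mu_p\,u_p\cdot u_q\ge0
$$

almost everywhere on an interval ending at $T$. This is impossible, because $|u_q|>1$ before $T$ and $|u_q(T)|=1$.

Hence $T=\infty$, and (5) proves the theorem. ∎

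## 4. The companion results

### The necessary condition

The following statement contains [5, Theorem 3.6] and does not require genericity. The mechanism, a newcomer trapped near a centre of mass, is due to [1, 2].

**Theorem 2.** *Suppose that SCMC holds for the set $S$. Then there is $\eta>0$ such that $\Delta(z,\delta)>\eta$ for all $\delta>0$ and all $z$ with $|z-m_S|<\eta$.*

*Proof.* Write $m=m_S$ and $W=\sum_{i\in S}w_i$. Choose $\eta\in(0,1/2)$ such that $D_{ij}-2\eta>1$ for $i\ne j$, and such that $m$ is at distance more than $2\eta$ from every sphere $\partial B_i$. Suppose that $|z-m|<\eta$ and that some solution has $R\le\eta$ at all times.

While $|x_0-m|\le\eta$, the newcomer interacts with exactly the agents of the clusters in $S$. Their centre of mass $M(t)$ satisfies $|M-m|\le\eta$, and $\dot x_0=W(M-x_0)$. Therefore

$$
|x_0(t)-m|\le e^{-Wt}|z-m|+(1-e^{-Wt})\eta<\eta .
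$$

So $|x_0-m|$ never reaches $\eta$, and these interactions persist forever.

By (1), the centre of mass $y_i$ of $K_i$ then satisfies $\dot y_i=\delta(x_0-y_i)$ for each $i\in S$. For distinct $i,j\in S$ we obtain $y_i-y_j=e^{-\delta t}(c_i-c_j)\to0$. This contradicts $|y_i-y_j|\ge D_{ij}-2\eta>1$. ∎

### An exact criterion

Stamoulas and Rathinam remark that weakening (H) to (S) in Theorem A would require further analysis of uniqueness or of sliding solutions. Theorems 1 and 2 settle that case.

**Corollary 3.** *Let $x^*$ be generic and satisfy (S), and suppose that no three of the closed balls $\overline{B_i}$ meet. The following are equivalent:*

- *(a) $x^*$ is robust almost surely and uniformly;*
- *(b) SCMC fails;*
- *(c) condition (BHT) holds.*

*Proof.* Theorem 2 gives (a)⇒(b).

Suppose that (BHT) fails for a pair $i,j$. Then $m_{ij}\in\overline{B_i}\cap\overline{B_j}$, so $m_{ij}$ lies in no other closed ball. By genericity it lies in $B_i\cap B_j$. Thus SCMC holds, which proves (b)⇒(c).

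Finally, every overlapping set is a pair, and for a pair (D) is the inequality in (BHT). So Theorem 1 gives (c)⇒(a). ∎

Two examples show that Theorem 1 covers more than Theorem A.

- Two clusters of weights $1$ and $0.4$ at distance $1.5$ satisfy (S) and (D), but not (H).
- Three clusters of weights $1$, $0.1$ and $0.01$ at the vertices of an equilateral triangle of side $1.6$ satisfy (H), although their three balls meet.

We do not settle the broader question in [5] of whether failure of SCMC suffices for robustness without further geometric assumptions.

### Lyapunov stability

The Lemma also gives [5, Theorem 2.8]. That result concerns the more general system

$$
\dot x_p=\sum_q\xi_{pq}(|x_q-x_p|)\,\mu_q\,(x_q-x_p),
$$

where each $\xi_{pq}$ is bounded, nonnegative and zero on $[r_{pq},\infty)$. It states that $x^*$ is strongly Lyapunov stable if each pair satisfies $x_p^*=x_q^*$ or $|x_p^*-x_q^*|>r_{pq}$.

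Near such a point, only pairs with $x_p^*=x_q^*$ interact. The Lemma therefore applies to $e_p=x_p-x_p^*$ with $g_p=0$. Hence $\max_p|x_p-x_p^*|$ is nonincreasing along every Filippov solution that starts close enough to $x^*$, which proves stability.

## References

[1] V. D. Blondel, J. M. Hendrickx and J. N. Tsitsiklis, *On Krause's multi-agent consensus model with state-dependent connectivity*, IEEE Trans. Automat. Control 54 (2009), 2586–2597. arXiv:0807.2028.

[2] V. D. Blondel, J. M. Hendrickx and J. N. Tsitsiklis, *Continuous-time average-preserving opinion dynamics with opinion-dependent communications*, SIAM J. Control Optim. 48 (2010), 5214–5240. arXiv:0907.4662.

[3] F. Ceragioli and P. Frasca, *Continuous-time discontinuous equations in bounded confidence opinion dynamics*, Proc. 18th IFAC World Congress (2011), 1986–1990. arXiv:1010.0066.

[4] J. M. Hendrickx, *Graphs and networks for the analysis of autonomous agent systems*, PhD thesis, Université catholique de Louvain, 2008.

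[5] S. T. Stamoulas and M. Rathinam, *Convergence, stability and robustness of multidimensional opinion dynamics in continuous time*, arXiv:1507.05530.
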